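\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\prism}{H\mathbin{\Box}K_2}
\allowdisplaybreaks[1]

\begin{document}

\title[Quantum geometry of graphs with and without squares]{Quantum Riemannian geometry of square-free graphs and hardness of the general existence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small {\rm ABSTRACT} We find all real quantum metrics, of any signs, that admit a $*$-preserving quantum Levi-Civita connection for the calculus $\Omega_{min}$ on a connected locally finite graph without 4-cycles. If the graph has a branch vertex then the quantum dimension of the metric must be $q+q^{-1}$ with $|q|=1$, and each chain of $\ell$ edges between branch vertices must have $(-q)^\ell=1$ or an edge-symmetric middle edge, subject to a parity rule on cycles. In particular, this settles the case of trees with indefinite metrics. Among all graphs, the ones whose edge lengths can be prescribed freely are the finite and affine ADE diagrams other than the square, together with three infinite graphs. We then show that the ADE pattern breaks down completely when 4-cycles are allowed. Every finite graph is an induced subgraph of one carrying a positive edge-symmetric quantum Riemannian geometry, and it is NP-hard to decide whether a finite graph carries a quantum Riemannian geometry. The hardness persists for metrics with the same sign in both directions of each edge.
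\end{quote}

\section{Introduction}

If spacetime is discrete or noncommutative at the Planck scale then one needs a form of Riemannian geometry that survives there. The quantum Riemannian geometry (QRG) of \cite{BegMa} is one such. It starts from an algebra with differential forms and asks for a metric together with a quantum Levi-Civita connection (QLC). On a graph, the metric is a nonzero real number $g_{xy}$ on each arrow $x\to y$ \cite{Ma:gra}, and this has led to finite models of quantum gravity on the square and on polygons \cite{Ma:sq,ArgMa1}. The equations for a QLC are nonlinear and may have no solution. A basic question is therefore which graphs, and which metrics on them, have one.

Argota-Quiroz and Majid \cite{ArgMa} constructed QRGs on the interval $A_n$ and the half-line $\N$. They found that one length per edge is free, while the direction coefficients $\phi_{xy}=g_{xy}/g_{yx}$ are constrained, being ratios of $q$-integers for positive metrics on $A_n$. They suggested looking at the other Dynkin graphs. Polygons with asymmetric metrics had been solved in \cite{BSZ}, and stars were solved in \cite{BegMa:geo}. The strongest result that we know of over $\C$ is due to Majid \cite{Ma:tre}: a finite tree has a QRG with all $\phi_{xy}>0$ exactly when it is a Dynkin graph of type $A,D,E,\widetilde D$ or $\widetilde E$. That work also allows arbitrary signs when there is at most one branch vertex and for trees with up to seven vertices, leaving the classification for arbitrary signs open. Over $\mathbb F_2$, existence on any finite graph is decided by a parity test \cite{Ma:F2}, where the general problem over $\C$ is noted as unsolved.

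Our first result, Theorem~\ref{thmfree}, needs neither positivity nor finiteness, and it replaces trees by all graphs with no square (4-cycle). The new ingredient is a quantity that simply changes sign at each step along a chain of degree two vertices. It shows that a connection can pass from one branch vertex to the next in only two ways, which we call resonance and reflection. As a consequence we obtain a characterisation of the Dynkin graphs among \emph{all} graphs. Apart from the square itself, and with three infinite graphs added, they are the ones that share with $A_n$ the property that edge lengths can be chosen freely.

One would next want a list of all graphs that have a QRG, and the results so far suggest that it might be close to the Dynkin list. This is false. We show in Theorem~\ref{thmprism} that the prism $\prism$ has a positive QRG whenever $H$ is regular, or finite and square-free. Hence no finite subgraph is forbidden. We then show in Theorem~\ref{thmhard} that the existence problem is NP-hard, both for arbitrary real metrics and for the class $\phi_{xy}>0$ of \cite{Ma:tre}. Unless ${\rm P}={\rm NP}$, neither the tree classification nor the parity test over $\mathbb F_2$ has an efficiently checkable analogue for general graphs over $\C$.

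The paper is arranged as follows. Section~\ref{secpre} recalls the formalism and reduces the QLC equations to one complex number per arrow. Section~\ref{secfree} solves them on square-free graphs, Section~\ref{secprism} treats prisms and Section~\ref{sechard} uses these to prove hardness. We end with some remarks on what is left open.

\section{Recap of quantum Riemannian geometry on graphs}\label{secpre}

\subsection{Calculus, metrics and connections}

Graphs are simple, connected and locally finite, with at least one edge, unless stated otherwise. We write $N(x)$ for the set of neighbours of $x$ and $N(x,z)=N(x)\cap N(z)$. A \emph{square} is a 4-cycle, not necessarily induced. A \emph{leaf} has degree one and a \emph{branch vertex} has degree at least three.

Let $A$ be the algebra of complex functions on the vertices of a graph $G$. The bimodule $\Omega^1$ has a basis element $\omega_{xy}$ for each direction of each edge, with
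\[ f\omega_{xy}=f(x)\omega_{xy},\quad \omega_{xy}f=f(y)\omega_{xy},\quad \omega_{xy}^*=-\omega_{yx},\quad \extd f=[\theta,f],\quad \theta=\sum\omega_{xy}.\]
Tensor products are over $A$, so that walks give bases $\omega_{xyz}=\omega_{xy}\tens\omega_{yz}$ and $\omega_{xyzw}$ of the second and third tensor powers. On an infinite graph we allow infinite sums, as for $\N$ in \cite{ArgMa}. A bimodule map preserves the endpoints of a walk, so every calculation takes place in a finite-dimensional block. We always use the exterior algebra $\Omega_{min}$, in which the kernel of $\wedge$ on $\Omega^1\tens\Omega^1$ is spanned by the sums $P_{xz}=\sum_{y\in N(x,z)}\omega_{xyz}$, including those with $x=z$.

A \emph{metric} and its inverse are
\[ g=\sum g_{xy}\omega_{xyx},\qquad g_{xy}\in\R\setminus\{0\},\qquad (\omega_{xy},\omega_{yx})=\delta_x/g_{yx}.\]
We put
\[ \phi_{xy}=\frac{g_{xy}}{g_{yx}},\qquad \Lambda_x=\sum_{y\in N(x)}\phi_{xy},\]
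so that the function $\Lambda=(\ ,\ )(g)$ is the quantum dimension. The metric is \emph{positive} if all $g_{xy}>0$ and has \emph{positive ratio} if all $\phi_{xy}>0$. An edge is \emph{symmetric} if $\phi_{xy}=1$, and the metric is \emph{edge-symmetric} if this holds on every edge.

We use the following facts from \cite{Ma:gra} and \cite[Prop.~8.11]{BegMa}. Bimodule connections on $\Omega^1$ have the form
\[ \nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)+\alpha(\omega)\]
for arbitrary bimodule maps $\sigma:\Omega^1\tens\Omega^1\to\Omega^1\tens\Omega^1$ and $\alpha:\Omega^1\to\Omega^1\tens\Omega^1$. The connection is torsion free iff $\wedge(\id+\sigma)=0$ and $\wedge\alpha=0$. It is $*$-preserving iff $(\dagger\sigma)^2=\id$ and $\sigma\dagger\alpha=\alpha*$, where $\dagger$ is antilinear with $\dagger\omega_{xyz}=\omega_{zyx}$. It is metric compatible iff
\[ \theta\tens g-\sigma_{12}\sigma_{23}(g\tens\theta)+(\alpha\tens\id)g+\sigma_{12}(\id\tens\alpha)g=0.\]
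A \emph{QLC} will always mean a connection with all three properties, and a \emph{QRG} is a metric together with a QLC.

In the last equation, the first two terms involve walks with adjacent endpoints and the others involve closed walks. The two parts therefore vanish separately. All conditions on $\alpha$ are homogeneous, so setting $\alpha=0$ in a QLC gives another one, which we call \emph{inner}. A metric thus has a QLC iff it has an inner one. On a graph without triangles, every QLC is inner.

\subsection{One complex number per arrow}

The next proposition is a rearrangement of \cite[Props.~3.1--3.3]{BegMa:geo}, where the condition on squares was found; see also \cite[Lemma~2.1]{Ma:tre}. We give a direct proof. For a complex function $t$ on arrows and a path $x,y,z$ with $x\ne z$, set
\begin{equation}\label{v}
v_{xyz}=1+\frac{g_{yz}}{g_{yx}}\,\bar t_{yz},\qquad v'_{xyz}=1+\frac{g_{yx}}{g_{yz}}\,t_{yx},
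\end{equation}
and set $v_{xyx}=\phi_{xy}t_{xy}$, $v'_{xyx}=\phi_{xy}\bar t_{xy}$.

\begin{proposition}\label{propeq}
A metric with a QLC obeys
\begin{equation}\tag{S}\label{S}
g_{xy}-g_{xw}=g_{wz}-g_{wx}
\end{equation}
whenever $x,y,z,w$ is a square in cyclic order. Given this, its inner QLCs correspond bijectively, by $\sigma(\omega_{xyz})=-\omega_{xyz}+v_{xyz}P_{xz}$, to the solutions of
\begin{gather}
\phi_{xy}(1+\bar t_{xy})=1+t_{yx},\tag{E}\label{E}\\
\bar t_{xy}\sum_{z\in N(x)}\phi_{xz}t_{xz}=t_{xy}+\bar t_{xy},\tag{V}\label{V}\\
t_{yx}\bar t_{yz}+v'_{xyz}\sum_{w\in N(x,z)\setminus\{y\}}v_{xwz}=1.\tag{P}\label{P}
\end{gather}
Here \eqref{E} and \eqref{V} are imposed on every arrow, and \eqref{P} on every path $x,y,z$ with $x\neq z$.
\end{proposition}
\begin{proof}
Torsion freeness says that $\sigma$ has the stated form for some numbers $v_{xyz}$. Then $\dagger\sigma\dagger$ has the same form with coefficients $v'_{xyz}:=\overline{v_{zyx}}$. It is inverse to $\sigma$ iff
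\begin{equation}\label{inv}
v_{xyz}+v'_{xyz}=v'_{xyz}\sum_{w\in N(x,z)}v_{xwz}
\end{equation}
for all walks $x,y,z$. Given this, metric compatibility is $\sigma_{23}(g\tens\theta)=\sigma_{12}^{-1}(\theta\tens g)$. Comparing coefficients of $\omega_{xyzw}$, this is
\begin{equation}\label{M}
g_{xy}(v_{yxw}-\delta_{xz})=g_{wz}(v'_{xwz}-\delta_{yw})
\end{equation}
for every closed walk $x,y,z,w,x$.

Define $t$ by $v_{xyx}=\phi_{xy}t_{xy}$. The case $z=x$, $w=y$ of \eqref{M} is \eqref{E}. The case $z=x$, $w\ne y$ is the first formula in \eqref{v}, and the case $z\ne x$, $w=y$ is the second. The remaining case is a square, where \eqref{M} becomes $g_{xy}+g_{xw}\bar t_{xw}=g_{wz}+g_{wx}t_{wx}$. By \eqref{E} this is \eqref{S}. Finally, \eqref{inv} is \eqref{V} if $z=x$. If $z\neq x$ it is \eqref{P}, because $(v_{xyz}-1)(v'_{xyz}-1)=t_{yx}\bar t_{yz}$. The steps are reversible.
\end{proof}

For trees, the first two parts of the following lemma are in \cite{Ma:tre}.

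\begin{lemma}\label{lemloc}
Every QRG has the following properties.
\begin{enumerate}
\item[(i)] $\Lambda$ is constant.
\item[(ii)] Let $U\subseteq N(y)$ have at least three elements, including distinct $x_1,x_2$ such that $N(x_i,z)=\{y\}$ for all $z\in U\setminus\{x_i\}$. Then $t_{yz}$ has the same value $q_y$ for all $z\in U$, and $|q_y|=1$. If $U=N(y)$ then $\Lambda=q_y+\bar q_y$.
\item[(iii)] Let $x\ne z$ have at least two common neighbours, with $t_{yx}=t_{yz}=-1$ for all $y\in N(x,z)$. Then $g_{yx}=g_{yz}$ for all such $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The maps $(\id\tens(\ ,\ ))\sigma_{12}$ and $((\ ,\ )\tens\id)\sigma_{23}^{-1}$ kill $\omega_{yxwz}$ unless $y,z$ are adjacent. In that case they send it to $\omega_{yz}$ times $(v_{yxw}-\delta_{xz})/g_{wz}$ and $(v'_{xwz}-\delta_{yw})/g_{xy}$ respectively. So they are equal by \eqref{M}. Applying $\id\tens(\ ,\ )$ to $\theta\tens g=\sigma_{12}\sigma_{23}(g\tens\theta)$ now gives $\theta\Lambda=\Lambda\theta$.

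(ii) For $z\in U\setminus\{x_1,x_2\}$, \eqref{P} gives $t_{yx_1}\bar t_{yz}=t_{yx_2}\bar t_{yz}=t_{yx_1}\bar t_{yx_2}=1$. Hence the three values are equal and of modulus one. The last claim is \eqref{V}.

(iii) Write $v_y=v_{xyz}=1-g_{yz}/g_{yx}$ and $v'_y=v'_{xyz}=1-g_{yx}/g_{yz}$. Comparing \eqref{S} for the two orientations of a square gives $g_{wz}-g_{wx}=-(g_{yz}-g_{yx})$ for distinct $y,w\in N(x,z)$. If the claim fails for one $y$ then all $v_y,v'_y$ are therefore nonzero. Then \eqref{P} gives $\sum_{w\ne y}v_w=0$ for every $y$. As there are at least two common neighbours, all $v_y$ vanish, a contradiction.
\end{proof}

\section{General solution on square-free graphs}\label{secfree}

Except in Section~\ref{secpos}, $G$ in this section has no squares and $g$ is a metric for which $\Lambda$ is constant. Then \eqref{S} is vacuous and \eqref{P} becomes
\begin{equation}\label{P1}
t_{yx}\bar t_{yz}=1\qquad(x,z\in N(y),\ x\neq z).
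\end{equation}
Given \eqref{P1}, equation \eqref{V} for the arrow $y\to x$ becomes
\begin{equation}\label{C}
\phi_{yx}|t_{yx}|^2-2\re t_{yx}+\Lambda-\phi_{yx}=0.
\end{equation}
So the inner QLCs are the solutions of \eqref{E}, \eqref{P1} and \eqref{C}.

\subsection{Transport along a chain}

A \emph{chain} is a path $x_0,x_1,\dots$ whose interior vertices have degree two in $G$. It may be infinite, and its two ends may coincide. Put $\psi_0=1$ and $\psi_{j+1}=\phi_{x_jx_{j+1}}\psi_j$ along the chain. At interior vertices,
\begin{equation}\label{rec}
\psi_{j+1}+\psi_{j-1}=\Lambda\psi_j,
\end{equation}
and we use this recurrence to extend $\psi$ to all $j\in\Z$. It implies that
\[ W=\psi_j^2-\Lambda\psi_j\psi_{j-1}+\psi_{j-1}^2\]
is independent of $j$. The extension procedure in the next lemma is the one used in \cite{ArgMa,Ma:tre}. What we add is its solution \eqref{Z}.

\begin{lemma}\label{lemchain}
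A solution of \eqref{C} on one arrow of a chain extends uniquely to all its arrows so that \eqref{E} holds on its edges and \eqref{P1} at its interior vertices. The extension obeys \eqref{C} on every arrow. If $\Lambda\ne-2$ then $t_j:=t_{x_jx_{j-1}}\neq-1$ and
\begin{equation}\label{Z}
Z_j:=\frac{(\Lambda+2)\psi_j}{1+t_j}-\psi_j-\psi_{j-1}\qquad\text{obeys}\qquad Z_{j+1}=-Z_j,\quad |Z_j|^2=W.
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{C} can be written as
\begin{equation}\label{C2}
|g_{yx}t_{yx}-g_{xy}|^2=g_{xy}^2-\Lambda g_{xy}g_{yx}+g_{yx}^2.
\end{equation}
By \eqref{E}, the quantity inside the modulus is conjugated on reversing the arrow, so \eqref{C} passes across an edge. If $N(y)=\{x,z\}$ then \eqref{C} reads $\phi_{yx}|t_{yx}|^2-2\re t_{yx}+\phi_{yz}=0$. Hence $t_{yx}\neq0$, and dividing by $|t_{yx}|^2$ gives \eqref{C} for $t_{yz}=1/\bar t_{yx}$. This proves the claims about the extension.

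With $u=1+t_j$, equation \eqref{C} is
\[ \psi_{j-1}|u|^2-2(\psi_j+\psi_{j-1})\re u+(\Lambda+2)\psi_j=0.\]
So $u\ne0$ if $\Lambda\ne-2$, and multiplying by $(\Lambda+2)\psi_j/|u|^2$ gives $|Z_j|^2=W$. By \eqref{E} and \eqref{P1},
\[ \frac{\psi_{j+1}}{1+t_{j+1}}=\frac{\psi_j}{1+1/t_j}=\psi_j-\frac{\psi_j}{1+t_j}.\]
Therefore $Z_j+Z_{j+1}=\Lambda\psi_j-\psi_{j-1}-\psi_{j+1}=0$.
\end{proof}

We first deal with graphs without branch vertices. This is included for completeness and overlaps with \cite{ArgMa,BSZ,Ma:tre}.

\begin{proposition}\label{proppath}
On $A_n$, $\N$ or $\Z$, the QLCs form a circle if $W>0$, there is one if $W=0$, and there are none if $W<0$. On $A_n$ and $\N$ one always has $W>0$. On an $n$-gon with $n\ne4$, there is one inner QLC if $W=0$. There is a circle of them if $\Lambda=q+q^{-1}$ with $q\neq\pm1$ and $(-q)^n=1$, and there are none otherwise.
\end{proposition}
\begin{proof}
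The right side of \eqref{C2} is a positive multiple of $W$, so the first statement follows from Lemma~\ref{lemchain}. If $x_0$ is a leaf then $\psi_1=\Lambda$ and $W=1$.

For an $n$-gon, unroll the graph to $\Z$, so that $\psi_{j+n}=\psi_n\psi_j$. We need the solutions with $t$ of period $n$. If $W=0$, the only solution is $t_{yx}=\phi_{xy}$, which is periodic. If $W\ne0$ then $W=\psi_n^2W$ shows that $\psi$ is bounded. For $|\Lambda|\ge2$, bounded solutions of \eqref{rec} have $W=0$. Hence $\Lambda=q+q^{-1}$ with $|q|=1$ and $q\ne\pm1$, and then $W>0$ and $\psi_n=q^n$. Periodicity of $t$ means $Z_{j+n}=q^nZ_j$. By \eqref{Z}, this holds iff $(-q)^n=1$.
\end{proof}

\subsection{Graphs with a branch vertex}

A \emph{thread} is a finite chain with a branch vertex at each end, possibly the same one. Suppose that $\Lambda=q+q^{-1}$ with $|q|=1$. We call a thread with $\ell$ edges \emph{resonant} if $(-q)^\ell=1$, and \emph{reflecting} if $\ell$ is odd and its middle edge is symmetric.

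\begin{theorem}\label{thmfree}
Let $G$ be a square-free graph, finite or infinite, with at least one branch vertex. A metric on $G$ has a QLC if and only if
\begin{enumerate}
\item $\Lambda$ is constant and equal to $q+q^{-1}$ with $|q|=1$;
\item every thread is resonant or reflecting;
\item in the case $q\ne\pm1$, every cycle contains an even number of reflecting threads.
\end{enumerate}
There are then exactly two inner QLCs if $q\neq\pm1$, and exactly one if $q=\pm1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemloc}, (1) is necessary, and $t$ must take a single value $q_y\in\{q,\bar q\}$ on the arrows leaving a branch vertex $y$. Assume (1). Any such choice obeys \eqref{P1} and \eqref{C} at $y$. Every edge lies on a thread or on a chain running from a branch vertex to a leaf or to infinity. By Lemma~\ref{lemchain}, the choice extends uniquely along chains of the latter kind, with no further condition. So the inner QLCs correspond to the choices of the $q_y$ that match along every thread.

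If $q=-1$ then $t\equiv-1$ is the unique solution, and every thread is resonant. We now suppose $q\ne-1$. Take a thread $x_0,\dots,x_\ell$ with values $q_0,q_\ell$ at its ends. We have $\Lambda+2=(1+q)(1+\bar q)$, so starting from $q_0$ and using \eqref{E} gives $Z_1=q_0\psi_0-\psi_1$. Likewise $t_\ell=q_\ell$ iff $Z_\ell=\bar q_\ell\psi_\ell-\psi_{\ell-1}$. By \eqref{Z}, the matching condition is
\begin{equation}\label{match}
\bar q_\ell\psi_\ell-\psi_{\ell-1}=(-1)^{\ell-1}(q_0\psi_0-\psi_1).
\end{equation}

First let $q_\ell=q_0$. By \eqref{rec}, $\bar q_0\psi_j-\psi_{j-1}=\psi_{j+1}-q_0\psi_j=\bar q_0(\psi_j-q_0\psi_{j-1})$. Hence \eqref{match} is
\[ \big(\bar q_0^{\,\ell}-(-1)^\ell\big)(\psi_1-q_0\psi_0)=0.\]
For $q\neq 1$, the second factor is not real, so the condition is resonance. For $q=1$, the condition is that $\ell$ is even or $\psi_1=\psi_0$. Here $\psi$ is an affine function of $j$, so this says that the thread is resonant or reflecting. That completes the case $q=1$.

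Now let $q_\ell=\bar q_0\ne q_0$. Since $1$ and $q_0$ are independent over $\R$, \eqref{match} says that $\psi_{\ell-j}=(-1)^{\ell-1}\psi_j$ for $j=0,1$, and hence for all $j$ by \eqref{rec}. For even $\ell$ this would give $\psi_{\ell/2}=0$, which is impossible. For odd $\ell$ it is equivalent to $\psi_{(\ell-1)/2}=\psi_{(\ell+1)/2}$. So the condition is that the thread is reflecting.

For $q\neq\pm1$, no thread is of both kinds, because resonance gives $\psi_\ell=(-1)^\ell\psi_0$ while reflection gives $\psi_\ell=\psi_0$ with $\ell$ odd. Thus (2) is necessary, and $q_y$ must be preserved along resonant threads and conjugated along reflecting ones. Such an assignment exists iff (3) holds, and by connectedness there are then exactly two.
\end{proof}

These conditions involve only the direction coefficients, so one metric value on each edge remains free. On a tree, (3) is vacuous and $\phi_{xy}=\psi_y/\psi_x$ for a function $\psi$ on the vertices. This gives the classification left open in \cite{Ma:tre}.

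\begin{corollary}
A tree with a branch vertex has a QRG iff its adjacency operator has a nowhere vanishing real eigenfunction $\psi$, with eigenvalue $q+q^{-1}$ and $|q|=1$, such that every thread of length $\ell$ either has $(-q)^\ell=1$, or has $\ell$ odd and equal values of $\psi$ at the ends of its middle edge. The metrics with a QLC are exactly those with $\phi_{xy}=\psi_y/\psi_x$ for such a $\psi$.
\end{corollary}

There are many examples outside the Dynkin list. Take any square-free graph with $\phi=1$ on its edges, and attach $2\deg(y)+4$ leaves to each vertex $y$, with $\phi=-2$ on the arrows leaving the new leaves. Then $\Lambda=-2$, so the result has a QRG.

\subsection{Positive metrics and free edge lengths}\label{secpos}

We now allow any graph. Let $\mathcal D$ consist of the finite and affine Dynkin graphs of types $A,D,E$ other than the square $\widetilde A_3$, together with $\N$, $\Z$ and $D_\infty$. Here $D_\infty$ is $\N$ with two leaves attached to its endpoint. We use Smith's theorem \cite{Smi}: the finite connected graphs with largest adjacency eigenvalue less than $2$ are the ADE graphs, and those with largest eigenvalue equal to $2$ are the affine ones.

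\begin{corollary}\label{corADE}
The following are equivalent for a graph $G$.
\begin{enumerate}
\item[(a)] For all positive numbers $L_{xy}=L_{yx}$ on the edges, there is a positive QRG with $g_{xy}+g_{yx}=L_{xy}$.
\item[(b)] $G$ is square-free and has a positive ratio QRG.
\item[(c)] $G\in\mathcal D$.
\end{enumerate}
Moreover, if $G$ has a positive ratio QRG and just one branch vertex that lies on no square, or more than one, then $G\in\mathcal D$.
\end{corollary}
\begin{proof}
On a square $1,2,3,4$, condition \eqref{S} gives $g_{12}-g_{43}=g_{14}-g_{41}$ and $g_{21}-g_{34}=g_{23}-g_{32}$. For a positive metric this forces $|L_{12}-L_{34}|<L_{14}+L_{23}$. So (a) implies (b).

Suppose that there is a positive ratio QRG and a branch vertex on no square. Then $\Lambda\le2$ by Lemma~\ref{lemloc}. For real $f$ of finite support, sum the inequality $2f_xf_y\le\phi_{xy}f_x^2+\phi_{yx}f_y^2$ over the edges. This shows that every finite subgraph has largest eigenvalue at most $2$. If $G$ is finite then $G\in\mathcal D$ by Smith's theorem. If $G$ is infinite, each finite connected subgraph lies properly inside arbitrarily large ones. It is then of type $A$ or $D$, and so $G=D_\infty$. This proves the last statement. It also shows that (b) implies (c), since a square-free graph without branch vertices is in $\mathcal D$.

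For $G\in\mathcal D$, put $\phi_{xy}=\psi_y/\psi_x$ and $g_{xy}=L_{xy}\psi_y/(\psi_x+\psi_y)$, where $\psi$ is a positive eigenfunction with eigenvalue at most $2$. We take the Perron--Frobenius vector if $G$ is finite, $\psi_j=j$ on $\N=\{1,2,\dots\}$ and $\psi=1$ on $\Z$. On $D_\infty$ we take $\psi=1$ on the leaves and $\psi=2$ elsewhere. Proposition~\ref{proppath} covers the unbranched cases. The only thread occurs in $\widetilde D_n$, where $q=1$ and $\psi$ is constant along it, so Theorem~\ref{thmfree} covers the rest. Thus (c) implies (a).
\end{proof}

\section{Quantum Riemannian geometry of prisms}\label{secprism}

The prism $\prism$ over a graph $H$ has vertices $(u,i)$, $i=0,1$. It consists of two \emph{horizontal} copies of $H$ and a \emph{vertical} edge from $(u,0)$ to $(u,1)$ for each $u$. Its squares are the horizontal ones and one vertical square over each edge of $H$. Opposite corners of a vertical square have exactly two common neighbours, while two vertices in the same layer have common neighbours only in that layer.

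By \emph{prism data} on $H$ we mean a real number $\lambda\ne-3$, nonzero reals $k_u$ on the vertices, and reals $c_{uu'}=c_{u'u}\notin\{k_u,k_{u'}\}$ on the edges, such that
\begin{gather}
c_{uu'}^2=(\lambda+3)k_uk_{u'},\label{D1}\\
c\ \text{takes the same value on the four edges of each square of } H,\label{D2}\\
\sum_{u'\in N(u)}\phi_{uu'}=\lambda\quad\text{for all }u,\qquad\text{where}\quad\phi_{uu'}=\frac{k_u-c_{uu'}}{k_{u'}-c_{uu'}}.\label{D3}
\end{gather}
The associated metric is $k_u$ on both vertical arrows over $u$, and $k_u-c_{uu'}$ on both horizontal arrows over $u\to u'$.

\begin{proposition}\label{propprism}
The metric associated to prism data has a QLC, with $t=-1$ on horizontal arrows and $t=\lambda+2$ on vertical ones. Conversely, suppose that $H$ is finite and has neither $-1$ nor $-3$ as an adjacency eigenvalue. Then the metric of any QRG on $\prism$ with $t=-1$ on all horizontal arrows comes from prism data.
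\end{proposition}
\begin{proof}
We begin with the converse. Let $x'$ be the vertical neighbour of $x$. Equation \eqref{V} for a horizontal arrow at $x$ gives $\sum_z\phi_{xz}t_{xz}=2$, that is,
\[ \phi_{xx'}(1+t_{xx'})=\Lambda+2.\]
Then \eqref{E} gives $1+t_{x'x}=\Lambda+2$. As $x$ is arbitrary, $t=\Lambda+1$ on every vertical arrow.

If $\Lambda=-2$ then $t\equiv-1$. Each horizontal arrow at $x$ lies in a square with the vertical one, so by Lemma~\ref{lemloc}(iii), $g_{xy}=1/\psi_x$ depends only on $x$. Then $\psi$ is an eigenvector of the prism with eigenvalue $-2$. The eigenvalues of the prism are those of $H$ shifted by $\pm1$, so this is excluded. Hence $\Lambda\ne-2$ and $\phi_{xx'}=1$. Let $k_u$ be the metric on the vertical edge over $u$, and put $\lambda=\Lambda-1$ and $R=\lambda+3$.

Consider the vertical square $1=(u,0)$, $2=(u',0)$, $3=(u',1)$, $4=(u,1)$. On it, the equations \eqref{S} say exactly that $g_{12}=g_{43}=k_u-c$ and $g_{21}=g_{34}=k_{u'}-c$ for one number $c=c_{uu'}$. From \eqref{v},
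\[ v'_{123}=\frac c{k_{u'}},\quad v_{143}=\frac c{k_u},\quad v_{123}=\frac{Rk_{u'}-c}{k_{u'}-c},\quad v'_{143}=\frac{Rk_u-c}{k_u-c}.\]
Equation \eqref{P} for the path $1,2,3$ is $v'_{123}v_{143}=R$, which is \eqref{D1}. For the path $1,4,3$ it is $v'_{143}v_{123}=R$. This follows from \eqref{D1}, since
\[ (Rk_u-c)(Rk_{u'}-c)-R(k_u-c)(k_{u'}-c)=(R-1)(Rk_uk_{u'}-c^2).\]
The other paths around the square are obtained by exchanging the layers or exchanging $u,u'$. Finally, Lemma~\ref{lemloc}(iii) on horizontal squares gives \eqref{D2}, and $\Lambda=\lambda+1$ is \eqref{D3}.

Now start from prism data, with $t$ as stated. Equation \eqref{E} is clear, and \eqref{V} holds because $t$ is real and $\sum_z\phi_{xz}t_{xz}=-\lambda+(\lambda+2)=2$. The calculation above gives \eqref{S} and \eqref{P} on vertical squares. On horizontal squares, \eqref{D2} gives \eqref{S}. A horizontal path has $t_{yx}\bar t_{yz}=1$, and $v'_{xyz}=0$ by \eqref{D2} if it lies on a square. So \eqref{P} holds there too.
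\end{proof}

To obtain positive metrics, we take $s=\sqrt{\lambda+3}$, $k_u=\kappa_u^2$ with $\kappa_u>0$, and $c_{uu'}=-s\kappa_u\kappa_{u'}$. Then \eqref{D1} holds and
\begin{equation}\label{Phi}
\phi_{uu'}=\Phi_s(\kappa_u/\kappa_{u'}),\qquad \Phi_s(\xi)=\frac{\xi(\xi+s)}{1+s\xi}.
\end{equation}
The derivative of $\Phi_s$ is $(s\xi^2+2\xi+s)/(1+s\xi)^2$, so $\Phi_s$ is an increasing bijection of $(0,\infty)$, with $\Phi_s(1)=1$.

\begin{theorem}\label{thmprism}
\begin{enumerate}
\item[(i)] If $H$ is regular of degree $d$, the edge-symmetric metric on $\prism$ with value $1$ vertically and $1+\sqrt{d+3}$ horizontally has a QLC.
\item[(ii)] If $H$ is finite and square-free then $\prism$ has a positive QRG.
\item[(iii)] Every finite graph, connected or not, is an induced subgraph of a finite graph with a positive edge-symmetric QRG.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $\lambda=d$ and $\kappa\equiv1$.

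(ii) We only need \eqref{D3}, for which we use a Collatz--Wielandt type argument. Let $\Delta$ be the maximal degree. For $\sqrt3\le s\le\sqrt{3+\Delta}$, put
\[ \lambda_u(\kappa,s)=\sum_{u'\in N(u)}\Phi_s(\kappa_u/\kappa_{u'}),\qquad \lambda(s)=\inf_\kappa\max_u\lambda_u(\kappa,s).\]
Taking $\kappa\equiv1$ shows that $\lambda(s)\le\Delta$. Since $\Phi_s(\xi)\ge\xi/s$, we may restrict to those $\kappa$ whose ratios along edges are at most $\Delta\sqrt{3+\Delta}$. Up to scale, these form a compact set independent of $s$. So the infimum is attained, and $\lambda(s)$ is positive and continuous.

Choose a minimiser for which the maximum is attained at as few vertices as possible. If it is not attained everywhere, there is a non-maximal vertex $u$ next to a maximal vertex $u'$. A small increase in $\kappa_u$ keeps $u$ non-maximal, lowers $\lambda_{u'}$ and raises none of the other values. This contradicts our choice. Hence $\lambda_u=\lambda(s)$ for all $u$. By the intermediate value theorem, $s^2-3=\lambda(s)$ for some $s$ in the interval, and this gives prism data.

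(iii) By (i), it is enough to embed the graph as an induced subgraph of a connected regular one, which is a classical construction of K\H onig \cite{Kon}. Add a vertex adjacent to all others. Then, as long as the graph is not regular, take two copies and join each vertex of less than maximal degree to its twin. Each step raises the minimal degree and keeps the maximal one.
\end{proof}

For example, the star with five legs has no QRG \cite{BegMa:geo}, but its prism has a positive one.

\section{Hardness of the existence problem}\label{sechard}

Equation \eqref{D1} determines $c$ only up to a sign, and by \eqref{D2} this sign is shared around a square. We use these signs as Boolean variables.

\subsection{A factor problem}

Let $B$ be a finite bipartite graph, not necessarily connected, with classes $V_1,V_2$ and integers $0\le f(u)\le\deg_B(u)$. A \emph{square factor} is a set $X$ of edges that has exactly $f(u)$ edges at each vertex $u$ and contains all or none of the edges of each square.

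\begin{lemma}\label{lemfactor}
It is NP-hard to decide whether $(B,f)$ has a square factor.
\end{lemma}
\begin{proof}
Exact cover by 3-sets is NP-complete \cite[Problem SP2]{GJ}. So is exact cover by 4-sets: if the ground set has $3n$ elements, add $n$ new ones and replace each triple by the $n$ sets obtained by adjoining one of them.

Take a family of 4-sets, where we can assume that every element lies in some set. For each element $e$, take vertices $e_1\in V_1$ and $e_2\in V_2$. For each set $T$, take a square $Q_T$ with two vertices in each class. For $e\in T$ and $i=1,2$, join $e_i$ by a new path of length three to a vertex of $Q_T$ in the opposite class, in such a way that each vertex of $Q_T$ receives two paths. Put $f=2$ on the $Q_T$ and $f=1$ elsewhere.

Any cycle other than a $Q_T$ uses at least two of the paths, so the $Q_T$ are the only squares. If $Q_T\subseteq X$, the degree conditions force $X$ to contain just the middle edge of each of its eight paths. If $Q_T$ is disjoint from $X$, they force $X$ to contain just the two end edges of each. The conditions at $e_1,e_2$ then say that exactly one set of the second kind contains $e$. So square factors correspond to exact covers.
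\end{proof}

\subsection{Reduction to the existence of a QRG}

\begin{theorem}\label{thmhard}
From $(B,f)$ one can construct in polynomial time a finite connected graph $G$ that has a positive ratio QRG if $(B,f)$ has a square factor, and has no QRG at all otherwise. Hence it is NP-hard to decide whether a finite graph has a QRG, and it is NP-hard to decide whether it has a positive ratio QRG.
\end{theorem}
\begin{proof}
\emph{Step 1: the graph.} Add two isolated edges to $B$, one with $f=1$ at both ends and one with $f=0$ at both ends. We call these the \emph{reference edges}. They do not affect the existence of a square factor.

Form a connected graph $H_0$ from $B$ as follows. Add vertices $o_1,o_2$. For each $u\in V_i$, add two \emph{tie vertices}, each adjacent to $u$ and $o_i$. Add four more vertices which, with $o_1$, form a complete graph $K_5$. The squares of $H_0$ are those of $B$, those of the $K_5$, and one \emph{tie square} through $u$ and $o_i$ for each $u\in V_i$. Let $s\geq18$ be the number of vertices of $H_0$ and put
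\[ \lambda_0=s^2-3,\qquad \rho_+=\frac{2s+4}{2s+1},\qquad \rho_-=\frac{2s-4}{2s-1}.\]
To $u\in V_1$ we assign the list $\mathcal R_u$ consisting of $f(u)$ copies of $\rho_+$ and $\deg_B(u)-f(u)$ copies of $\rho_-$. For $u\in V_2$ we do the same with $1/\rho_+$ and $1/\rho_-$.

We obtain $H$ by attaching trees to $H_0$. For each entry $\rho$ of $\mathcal R_u$, write $2-\rho=j/m$ with integers $1\le j<2m$ and $m\le2s+4$. Attach $j$ new vertices to $u$, and give each of them $\lambda_0(\lambda_0-m)$ leaves. We call these new vertices \emph{$m$-centres}. Finally, attach $\lambda_0(\lambda_0-n_u)$ leaves to each vertex $u$ of $H_0$, where
\[ n_u=2+2\deg_B(u)\quad(u\in B),\qquad n_u=\deg_{H_0}(u)\quad(u\notin B).\]
Let $G=\prism$. Its size is polynomial in $s$.

When $\lambda=\lambda_0$, equation \eqref{D3} at the leaves and centres says that $\phi=\lambda_0$ on the arrow from a leaf, and $\phi=m$ on the arrow from an $m$-centre to $H_0$. These contribute $1/\lambda_0$ and $1/m$ at the other end. The remaining equations \eqref{D3} are then
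\begin{equation}\label{core}
\sum_{u'\in N_{H_0}(u)}\phi_{uu'}=\begin{cases}2+\sum_{\rho\in\mathcal R_u}\rho,&u\in B,\\ \deg_{H_0}(u),&u\notin B.\end{cases}
\end{equation}

\emph{Step 2: a square factor gives a QRG.} Let $X$ be a square factor and take $\lambda=\lambda_0$. Put $k=4$ on $V_1$, on its tie vertices and on the $K_5$, and $k=1$ on the rest of $H_0$. Put $c=-2s$ on $X$ and $c=2s$ on the other edges of $B$. On all remaining edges of $H$, put $c_{uu'}=-s\sqrt{k_uk_{u'}}$. On the attached trees we choose $k>0$ working outwards so that $\phi$ has the values required in Step 1, which is possible by \eqref{Phi}.

Then \eqref{D1} and \eqref{D2} hold. From $V_1$ to $V_2$ we have $\phi=\rho_+$ on $X$ and $\phi=\rho_-$ off $X$. On the other edges of $H_0$ we have $\phi=1$. So \eqref{core} holds and we have prism data with positive ratios. By Proposition~\ref{propprism}, $G$ has a positive ratio QRG.

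\emph{Step 3: the metric of any QRG comes from prism data.} We first check the eigenvalue hypothesis. Let $u$ be a non-leaf of $H$, with $N_u$ leaves and $d_u$ other neighbours. By construction,
\[ N_u\ge\lambda_0(\lambda_0-2s-4)\ge281\lambda_0,\qquad d_u\le4s^2+9s,\]
so $N_u>9+3d_u$. Suppose that $\chi$ is an eigenvector of $H$ with eigenvalue $-a$, where $a\in\{1,3\}$. Its value on each leaf at $u$ is $-\chi_u/a$. At a non-leaf $u$ where $|\chi_u|$ is largest, the eigenvector equation then gives $N_u/a-a\le d_u$. This contradicts $N_u>9+3d_u$.

Now take any QRG on $G$ and fix a layer. Every non-leaf of $H$ has at least three leaves. By Lemma~\ref{lemloc}(ii), $t$ therefore has a single value $q_y$ of modulus one on the horizontal arrows leaving each non-leaf $y$ in this layer.

Let $x,z$ be distinct vertices of the $K_5$ in this layer. Their common neighbours are its other three vertices. For each $w$ among these, \eqref{S} shows that $g_{xy}$ is the same for the other two choices of $y$. Varying $w$ and $z$, we see that $g_{xy}$ is independent of $y$ within the $K_5$. Hence \eqref{P} becomes
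\[ (1+q_y)\sum_{w\in N(x,z)\setminus\{y\}}(1+\bar q_w)=0.\]
Each term of the sum is zero or has positive real part, so $q=-1$ at some vertex of the $K_5$. By \eqref{E}, the value $-1$ passes across every horizontal edge. Thus $t=-1$ on all horizontal arrows of the layer. The same applies to the other layer, and Proposition~\ref{propprism} provides prism data $(\lambda,k,c)$ on $H$.

\emph{Step 4: prism data give a square factor.} By \eqref{D2}, $c$ is constant on the $K_5$. By \eqref{D1}, $k$ is then constant there too, and $\lambda+3>0$. So $\phi=1$ on the $K_5$. Equation \eqref{D3} at one of its vertices other than $o_1$, together with \eqref{D3} at the leaves, gives
\[ 4+\lambda_0(\lambda_0-4)/\lambda=\lambda.\]
The roots are $\lambda_0$ and $4-\lambda_0<-3$. Hence $\lambda=\lambda_0$, and \eqref{core} holds.

On the tie square of $u\in V_i$, equations \eqref{D1} and \eqref{D2} give $k_u=k_{o_i}$. The two values of $\phi$ from a tie vertex to $u$ and to $o_i$ are therefore equal. They sum to $2$ by \eqref{core}, so both are $1$. Thus \eqref{core} at $u\in B$ reduces to
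\begin{equation}\label{last}
\sum_{u'\in N_B(u)}\phi_{uu'}=\sum_{\rho\in\mathcal R_u}\rho.
\end{equation}
On every edge of $B$ we have $c^2=s^2k_{o_1}k_{o_2}$. So $\phi$ takes at most two values on the arrows of $B$ from $V_1$ to $V_2$, and by \eqref{D2} it is constant on those of each square. By \eqref{last} on the reference edges, the two values are $\rho_+$ and $\rho_-$. Let $X$ be the set of edges with value $\rho_+$. Since $\rho_+\ne\rho_-$, equation \eqref{last} says that $X$ has exactly $f(u)$ edges at each $u$. Hence $X$ is a square factor.

The last sentence of the theorem now follows from Lemma~\ref{lemfactor}.
\end{proof}

\section{Concluding remarks}

The $q$-deformation found on the interval in \cite{ArgMa} extends to every square-free graph with a branch vertex, where $q$ appears as the value of $t$ at that vertex. The Dynkin graphs arise because one branch vertex on no square already bounds the quantum dimension by $2$. On a prism, the vertical edges remove this bound at the cost of tying the edge lengths together by \eqref{D1}. The signs left free in that equation are enough to make the existence problem NP-hard.

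Two things have not been done here. First, the metrics in Step 2 of Theorem~\ref{thmhard} have positive ratios but mixed signature, being negative on the edges over $B$ outside $X$. For metrics that are positive on every arrow, we have shown that no subgraph is forbidden, but we have neither a classification nor a hardness proof. Second, on graphs with triangles we have counted only inner QLCs. The others are obtained by adding a solution $\alpha$ of homogeneous real-linear equations, which has no effect on the set of allowed metrics.

It would also be interesting to compute the curvatures of the prism geometries. Theorem~\ref{thmprism}(i) applies to the lattice $\Z^n$ with two points attached over each site, and so provides a discrete background of Kaluza--Klein type in every dimension.

\end{document}
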